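\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Maximal entanglement of free fermions\\[1mm] with a given spectral gap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We answer, for quadratic fermionic Hamiltonians, the question of Gottesman and Hastings on the largest ground state entanglement compatible with a spectral gap $\delta$. For nearest-neighbour chains with arbitrary inhomogeneous coefficients the maximal entropy is $\kappa\log(1/\delta)+O(1)$. The constant $\kappa\approx0.1803$ is expressed through Jacobi elliptic functions and is strictly larger than the conformal value $1/6$. The same constant gives the optimal area law on arbitrary graphs. We also find exactly the largest gap of a chain with a prescribed entanglement spectrum, and describe all limiting densities of entanglement spectra.
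\end{abstract}

\section{Introduction}

Let $h$ be a self-adjoint operator on $\ell^2(V)$, where $V$ is a finite or countable set of sites. Assume that
\begin{equation}\label{gap}
\operatorname{spec}h\subset[-1,-\delta]\cup[\delta,1],\qquad 0<\delta\le1,
\end{equation}
and put $L=\log(1/\delta)$. The ground state of the fermionic Hamiltonian $\sum h_{jk}a_j^\dagger a_k$ is obtained by filling the negative levels, and its excitation gap is at least $\delta$. Denote by $Q$ the spectral projection of $h$ onto these levels.

Let $P$ be the projection onto the sites of a region $A\subset V$. We measure the boundary of $A$ by the number
$$
r=\rank\,(1-P)hP,
$$
which is assumed finite. It does not exceed the number of bonds leaving $A$. Since $Q$ is a continuous function of $h$, the operator $PQP-(PQP)^2=PQ(1-P)QP$ is compact. So the spectrum of $PQP$ in $(0,1)$ consists of isolated eigenvalues $p_j$ of finite multiplicity. These numbers, repeated according to multiplicity, form the (one-particle) {\it entanglement spectrum}. Three other coordinates on $(0,1)$ will be useful:
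\begin{equation}\label{coord}
x=2p-1,\qquad t=\sqrt{\frac{p}{1-p}}=\sqrt{\frac{1+x}{1-x}},\qquad u=\log t=\artanh x .
\end{equation}
The entanglement entropy of the region $A$ is \cite{PE}
\begin{equation}\label{S}
S=\sum_j\psi(x_j),\qquad
\psi(x)=-\frac{1+x}2\log\frac{1+x}2-\frac{1-x}2\log\frac{1-x}2 .
\end{equation}
By a {\it chain} we mean the case when $V$ is an interval of integers, $h$ is tridiagonal, and $A$ consists of the sites to the left of some bond. Then $r\le1$.

Gottesman and Hastings \cite{GH} asked how large the entanglement of a one-dimensional system can be for a given gap. For interacting spins, Hastings \cite{Has} proved that it is bounded in terms of $\delta$, and the bound was reduced to order $1/\delta$, up to logarithms, in \cite{AKLV}. Examples with power growth were given in \cite{GH,Ir}.

For free fermions the expected order is $\log(1/\delta)$. The formula of Calabrese and Cardy \cite{CC} and the exact solution of the dimerized chain (see \cite{PE}) give $S\sim L/6$ for one cut. An upper bound of order $L$ can be deduced from estimates of singular values by Zolotarev numbers, as in the work of Beckermann and Townsend \cite{BT}. Bravyi and Gosset \cite{BG} applied Zolotarev approximation to fermionic covariance matrices. To our knowledge the optimal coefficient of $L$ has not been found.

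We show that it equals
\begin{equation}\label{kappa}
\kappa=\max_{0<k<1}\ \frac1{\pi K'(k)}\int_0^{K(k)}\psi\bigl(k\sn(v;k)\bigr)\,dv ,
\end{equation}
where $K(k)$ and $K'(k)=K(\sqrt{1-k^2})$ are complete elliptic integrals, and that $\kappa>1/6$. More precisely, the maximal entropy is $\kappa L+O(1)$ for chains (Theorem \ref{t2}), and $r(\kappa L+O(\log(L+2)))$ in general, uniformly in $r$ (Theorem \ref{t3}). Interacting Hamiltonians are not treated here.

We shall need the following elementary fact, which allows us to construct chains without choosing a basis.

\begin{pr}\label{p1}
Let $h$ be a Hermitian matrix and $P$ an orthogonal projection with $\rank(1-P)hP=1$. Then in a suitable orthonormal basis the pair $h,P$ is a chain.
\end{pr}

\pf Write $(1-P)hP=a\,e'e^*$ with $a>0$ and unit vectors $e,e'$. Apply the Lanczos algorithm to $PhP$ starting from $e$, and to $(1-P)h(1-P)$ starting from $e'$, restarting it if an invariant subspace is exhausted. List the first basis in reverse order, followed by the second one. \epf

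\section{The displacement equation and its consequences}

The link between the gap and the entanglement spectrum is an equation of low displacement rank.

\begin{pr}\label{p2}
Let $p_1,\dots,p_n$ be any finite part of the entanglement spectrum, and $T=\diag(t_1,\dots,t_n)$. There are Hermitian matrices $H_\pm$ such that
\begin{equation}\label{disp}
\delta\le H_\pm\le1,\qquad \rank(H_-T+TH_+)\le r .
\end{equation}
\end{pr}

\pf We use the standard basis for a pair of projections \cite{Hal}. Take orthonormal vectors $e_j=Pe_j$ with $PQe_j=p_je_j$. The $2n$ vectors
$$
f_j^-=\frac{Qe_j}{\sqrt{p_j}},\qquad f_j^+=\frac{(1-Q)e_j}{\sqrt{1-p_j}}
$$
are orthonormal. By \eqref{gap}, the matrices $(H_\pm)_{jk}=\pm\langle f_j^\pm,hf_k^\pm\rangle$ lie between $\delta$ and $1$. The vectors $e_j'=\sqrt{1-p_j}\,f_j^--\sqrt{p_j}\,f_j^+$ satisfy $Pe_j'=0$. Hence the matrix
$$
-\langle e_j',he_k\rangle=\sqrt{(1-p_j)p_k}\,(H_-)_{jk}+\sqrt{p_j(1-p_k)}\,(H_+)_{jk}
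$$
has rank at most $r$. Divide its entries by $\sqrt{(1-p_j)(1-p_k)}$. \epf

In the opposite direction it is enough to consider $H_+=H_-$.

\begin{pr}\label{p3}
Let $T$ be a positive definite matrix with eigenvalues $t_1,\dots,t_n$. Suppose that $\delta\le H\le1$ and $\rank(HT+TH)=1$. Then there is a chain of $2n$ sites satisfying \eqref{gap} whose entanglement spectrum is $p_j=t_j^2/(1+t_j^2)$.
\end{pr}

\pf Put $h=H\oplus(-H)$ on $\mathbb C^n\oplus\mathbb C^n$, and let $P$ project onto the subspace of vectors $(v,Tv)$. The orthogonal complement consists of the vectors $(-Tv',v')$, and
$$
\langle(-Tv',v'),h(v,Tv)\rangle=-\langle v',(TH+HT)v\rangle .
$$
So Proposition \ref{p1} applies. The operator $Q$ projects onto the second summand. If $v_j$ is an orthonormal eigenbasis of $T$, then $PQP$ is diagonal in the basis $(v_j,t_jv_j)/\sqrt{1+t_j^2}$, with entries $t_j^2/(1+t_j^2)$. \epf

Usually one applies rational functions to the coefficients $H_\pm$ of equation \eqref{disp}, as in \cite{BT}. We apply them to $T$. The same exchange of roles occurs in the inverse problem for Hankel operators \cite{MPT}. In the setting of Proposition \ref{p2} put
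$$
H=\tfrac12(H_++H_-),\qquad \|v\|_H^2=\langle v,Hv\rangle,\qquad B_s=(T-s)(T+s)^{-1}.
$$

\begin{lem}\label{l1}
For $s_1,\dots,s_m>0$ the matrix $B_{s_1}\cdots B_{s_m}$ preserves the norm $\|\cdot\|_H$ on a subspace of codimension at most $mr$.
\end{lem}

\pf Let $Z=H_-T+TH_+$. Then $HT+TH=(Z+Z^*)/2$. So for $v\in\ker Z$
$$
\|(T+s)v\|_H^2-\|(T-s)v\|_H^2=2s\langle v,(HT+TH)v\rangle=0 .
$$
Thus $B_s$ is isometric on $(T+s)\ker Z$, which proves the case $m=1$. The general case follows by induction, because taking the preimage of a subspace does not increase its codimension. \epf

\section{Entanglement spectra of chains}

Given $0<t_1<\dots<t_n$, introduce the Cauchy matrix
\begin{equation}\label{C}
C_{jk}=\frac{c_jc_k}{t_j+t_k},\qquad
c_j=\Bigl(2t_j\prod_{l\ne j}\frac{t_j+t_l}{|t_j-t_l|}\Bigr)^{1/2},\qquad M=\|C\|.
\end{equation}
It is positive definite, being the Gram matrix of the functions $c_je^{-t_jv}$ in $L^2(0,\infty)$. The factors $c_j$ give the optimal scaling, in the sense of Bauer \cite{Bau}, of a matrix whose inverse has checkerboard signs. Put $\sigma_j=(-1)^{n-j}$ and $\Sigma=\diag(\sigma_j)$.

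\begin{lem}\label{l2}
The smallest eigenvalue of $C$ is $1/M$. There are points $\tau_j\in(t_j,t_{j+1})$ such that the function
\begin{equation}\label{F}
F(s)=\prod_{j=1}^{n-1}\frac{s-\tau_j}{s+\tau_j}
\end{equation}
satisfies $F(t_j)=\sigma_j/M$ for $j=1,\dots,n$.
\end{lem}

\pf Let $B(s)=\prod_l(s-t_l)/(s+t_l)$. Then $B'(t_l)=\sigma_l/c_l^2$ and $1/B(s)=B(-s)$. The residues of $1/\bigl(B(s)(s+t_j)(s+t_k)\bigr)$ sum to zero. Besides the poles $t_l$, there is a pole only when $j=k$. It is located at $-t_j$ and has residue $-B'(t_j)$. Therefore
$$
\sum_l\frac{\sigma_lc_l^2}{(t_j+t_l)(t_l+t_k)}=\frac{\sigma_j}{c_j^2}\,\delta_{jk}.
$$
This means that $C\Sigma C=\Sigma$, or $\Sigma C\Sigma=C^{-1}$. The first assertion follows.

Consider the interpolation problem $F(t_j)=\sigma_j/M$ for analytic functions with $|F|\le1$ in the right half-plane. Its Pick matrix $(1-\sigma_j\sigma_kM^{-2})/(t_j+t_k)$ is congruent to
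$$
C-M^{-2}\Sigma C\Sigma=C-M^{-2}C^{-1},
$$
which is positive semidefinite and singular. By Pick's theorem \cite[Ch.~I]{Gar}, the problem then has exactly one solution, and this solution is a Blaschke product of degree less than $n$. By uniqueness $F$ is real on the positive axis. It changes sign on each interval $(t_j,t_{j+1})$ and is positive at $t_n$, so it has the form \eqref{F}. \epf

We can now solve the inverse problem for chains.

\begin{thm}\label{t1}
Numbers $p_1,\dots,p_n\in(0,1)$ form the entanglement spectrum of some chain satisfying \eqref{gap} if and only if they are distinct and
\begin{equation}\label{crit}
\delta\le M^{-2},
\end{equation}
where $M$ is defined by \eqref{coord} and \eqref{C}. These two conditions also hold for every finite part of the entanglement spectrum of any system with $r\le1$.
\end{thm}

\pf We have $(CT+TC)_{jk}=c_jc_k$ and $M^{-2}\le C/M\le1$. So sufficiency follows from Proposition \ref{p3} with $H=C/M$.

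Now let $r\le1$. If two of the numbers were equal, Proposition \ref{p2} applied to this pair would give a positive definite $2\times2$ matrix $t(H_-+H_+)$ of rank at most one. Hence they are distinct. By Lemma \ref{l1} with $m=n-1$, the matrix $F(T)=\Sigma/M$ preserves the $H$-norm of some vector $v\ne0$. Then
$$
\delta\|v\|^2\le\|v\|_H^2=M^{-2}\|\Sigma v\|_H^2\le M^{-2}\|v\|^2,
$$
which is \eqref{crit}. \epf

\section{A Green potential majorizing the entropy}

For $x,y\in(-1,1)$ and a positive measure $\mu$ on this interval, put
\begin{equation}\label{G}
G(x,y)=\log\Bigl|\frac{t(x)+t(y)}{t(x)-t(y)}\Bigr|=\log\coth\frac{|u(x)-u(y)|}2,\qquad
G\mu(x)=\int G(x,y)\,d\mu(y).
\end{equation}
Direct differentiation gives
\begin{equation}\label{dG}
\partial_xG(x,y)=-\frac{\sqrt{1-y^2}}{\sqrt{1-x^2}\,(x-y)} .
\end{equation}
The measures in this section are supported on a compact interval. Their densities are smooth inside it and have at worst inverse square root singularities at its ends. Their potentials are therefore continuous and tend to zero at $\pm1$. Away from the ends of the support they may be differentiated by \eqref{dG}, in the sense of principal value.

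The first example is the measure
\begin{equation}\label{rho}
d\rho_k(x)=\frac{dx}{2\pi K'(k)\sqrt{(k^2-x^2)(1-x^2)}},\qquad |x|<k .
\end{equation}
By \eqref{dG}, the derivative of $G\rho_k$ vanishes on $(-k,k)$. On $(k,1)$ it equals $-1/\bigl(2K'(k)\sqrt{(x^2-k^2)(1-x^2)}\bigr)$. Integrating from the point $1$ we get
\begin{equation}\label{eq}
G\rho_k=\tfrac12\quad(|x|\le k),\qquad G\rho_k<\tfrac12\quad(k<|x|<1).
\end{equation}
The substitution $x=k\sn(v;k)$ shows that the quantity maximized in \eqref{kappa} is $\int\psi\,d\rho_k$.

The second example is obtained by the usual one-interval method for equilibrium problems in an external field \cite{ST}.

\begin{lem}\label{l3}
There exist $b\in(0,1)$ and a measure $\nu$ on $[-b,b]$, with a bounded density that is positive on $(-b,b)$, such that
$$
G\nu=\psi\quad(|x|\le b),\qquad G\nu>\psi\quad(b<|x|<1).
$$
\end{lem}

\pf Put
$$
f(x)=-\sqrt{1-x^2}\,\psi'(x)=\sqrt{1-x^2}\,\artanh x=x-\sum_{m\ge1}f_mx^{2m+1}.
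$$
This function satisfies $(1-x^2)f'+xf=\sqrt{1-x^2}$. Write the right side as $1-\sum_{m\ge1}\beta_mx^{2m}$, where all $\beta_m>0$. Comparing coefficients gives $3f_1=\beta_1$ and
$$
(2m+1)f_m=(2m-2)f_{m-1}+\beta_m,\qquad m\ge2 .
$$
Hence all $f_m$ are positive. Since $f(1-)=0$, we also have $\sum f_m=1$.

For $0\le b<1$ let $\langle\cdot\rangle_b$ denote the average over $y=b\sin\theta$ with uniformly distributed $\theta$. Define
$$
D_b(x)=\Bigl\langle\frac{f(x)-f(y)}{x-y}\Bigr\rangle_b
=1-\sum_{m\ge1}f_m\sum_{i=0}^m x^{2i}\langle y^{2m-2i}\rangle_b .
$$
The function $D_b$ is even and strictly decreasing on $[0,1]$. It is jointly continuous for $b\in[0,1)$, $x\in[0,1]$. So
$$
I(b)=\int_b^1\sqrt{\frac{x^2-b^2}{1-x^2}}\,D_b(x)\,dx
$$
is continuous, and $I(0)=\int_0^1\artanh x\,dx>0$. On the other hand,
$$
D_b(b)\le1-\tfrac32\sum f_mb^{2m}\longrightarrow-\tfrac12\qquad(b\to1),
$$
so $I(b)<0$ for $b$ close to $1$. Fix $b$ with $I(b)=0$. Then $D_b$ changes sign exactly once on $(b,1)$, from plus to minus. In particular, $D_b>0$ on $[-b,b]$. We set
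$$
d\nu(y)=\frac1\pi\sqrt{\frac{b^2-y^2}{1-y^2}}\;D_b(y)\,dy,\qquad |y|<b .
$$

To compute its potential, take the branch $R(z)=\sqrt{z^2-b^2}\sim z$ and consider $\Phi(z)=R(z)\langle f(y)/(z-y)\rangle_b$. This function is analytic off $[-b,b]$, and it vanishes at infinity because $f$ is odd. Since $\langle1/(z-y)\rangle_b=1/R(z)$, we have $\Phi=f-RD_b$ for $|z|<1$. Thus $\Phi$ is bounded near the cut, where its boundary values are $f(x)\mp i\sqrt{b^2-x^2}\,D_b(x)$. By the Cauchy formula,
$$
\Phi(z)=\int\frac{\sqrt{1-y^2}\,d\nu(y)}{z-y}.
$$
Now \eqref{dG} shows that the even function $W=G\nu-\psi$ satisfies
$$
W'(x)=0\quad(|x|<b),\qquad W'(x)=\sqrt{\frac{x^2-b^2}{1-x^2}}\,D_b(x)\quad(b<x<1).
$$
As $W(1-)=0$, we obtain $W(b)=-I(b)=0$. On $(b,1)$ the function $W$ first increases and then decreases, so it is positive there. \epf

From now on $b$ and $\nu$ are those of Lemma \ref{l3}, and $|\nu|$ is the total mass of $\nu$.

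\begin{pr}\label{p4}
The maximum in \eqref{kappa} is attained at $k=b$ and only there. Moreover,
$$
\kappa=\int\psi\,d\rho_b=\frac{|\nu|}2>\frac16 .
$$
\end{pr}

\pf By Lemma \ref{l3} and \eqref{eq},
$$
\int\psi\,d\rho_k\le\int G\nu\,d\rho_k=\int G\rho_k\,d\nu\le\frac{|\nu|}2 .
$$
The first inequality is an equality exactly when $k\le b$, and the second exactly when $k\ge b$.

Next, integrate the inequality $G\nu\ge\psi$ with respect to $u$. We have
$$
\int_{\mathbb R}\log\coth\frac{|u|}2\,du=\frac{\pi^2}2,\qquad
\int_{\mathbb R}\psi(\tanh u)\,du=-\int_0^1\frac{\log p}{1-p}\,dp=\frac{\pi^2}6 .
$$
The inequality is strict for $|x|>b$, so $|\nu|>1/3$. \epf

Numerical evaluation of \eqref{kappa} gives $b\approx0.87$ and $\kappa\approx0.1803$. These values are not used in the proofs.

\section{Maximal entropy of a chain}

We first construct highly entangled chains. Let $\ell$ be the elliptic modulus with complementary modulus $\ell'=(1-b)/(1+b)$, and put
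$$
w=\frac{\pi K'(\ell)}{K(\ell)},\qquad \gamma=\frac{\pi}{2K(\ell)\sqrt{\ell'}},\qquad
n=\Bigl\lfloor\frac L{2w}\Bigr\rfloor+1 .
$$
Consider the matrices
\begin{equation}\label{toep}
H=\diag(e^{-2wj}),\qquad T_{jk}=\frac{\gamma}{\cosh w(j-k)},\qquad j,k=0,\dots,n-1 .
\end{equation}
Then $\delta\le H\le1$, and the matrix $(HT+TH)_{jk}=2\gamma e^{-w(j+k)}$ has rank one.

The numbers $1/\cosh wj$ are the trigonometric moments of a $\dn$-weight on the circle (Zhedanov \cite[Sect.~6]{Zh}; this is the Fourier series of $\dn$ \cite{WW}). Explicitly, $T$ is the Toeplitz matrix with symbol
\begin{equation}\label{symb}
a(\theta)=\gamma\sum_{j\in\mathbb Z}\frac{e^{ij\theta}}{\cosh wj}
=\frac1{\sqrt{\ell'}}\,\dn\Bigl(\frac{K(\ell)\theta}{\pi};\ell\Bigr).
\end{equation}
Hence $\sqrt{\ell'}\le T\le1/\sqrt{\ell'}$, and Proposition \ref{p3} produces a chain satisfying \eqref{gap}. Its energies $\pm e^{-2wj}$ decay geometrically, as in the chains of Vitagliano, Riera and Latorre \cite{VRL}.

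\begin{thm}\label{t2}
Every finite or infinite chain satisfying \eqref{gap} has
\begin{equation}\label{up}
S\le\kappa\log\frac4\delta+\log2 .
\end{equation}
For every $\delta\in(0,1]$, the chain defined by \eqref{toep} has
\begin{equation}\label{low}
S\ge\kappa\log\frac1\delta-C_0,
\end{equation}
where $C_0$ is an absolute constant.
\end{thm}

\pf For \eqref{up}, take any finite part $x_1<\dots<x_n$ of the entanglement spectrum. Since $\psi\le\log2$, we may assume $n\ge2$. Let $F$ and $M$ be as in Lemma \ref{l2}.

For real $y$ with $|y|<1/M$, the function $(F-y)/(1-yF)$ is a Blaschke product of degree $n-1$. It changes sign on each interval $(t_j,t_{j+1})$. So its zeros are the points $t(\xi_j)$ for some $\xi_j=\xi_j(y)\in(x_j,x_{j+1})$, and
\begin{equation}\label{level}
\sum_{j=1}^{n-1}G(x,\xi_j(y))=\log\Bigl|\frac{1-yF(t(x))}{F(t(x))-y}\Bigr| .
\end{equation}
Average \eqref{level} over $y=M^{-1}\sin\theta$. For $z\in(-1,1)$ the mean of $\log(1-yz)$ is at most zero, by concavity. The mean of $\log|z-y|$ is at least $-\log2M$, by the formula for the potential of the arcsine law. So the average of \eqref{level} is at most $\log2M$ for every $x$. Integrating against $\nu$ and using Lemma \ref{l3}, Proposition \ref{p4} and Theorem \ref{t1}, we obtain
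\begin{equation}\label{av}
\Bigl\langle\sum_{j=1}^{n-1}\psi(\xi_j(y))\Bigr\rangle_{1/M}\le2\kappa\log2M\le\kappa\log\frac4\delta .
\end{equation}

Put $\xi_0=-1$, $\xi_n=1$, and choose $l$ with $\xi_{l-1}\le0\le\xi_l$. The function $\psi$ increases on $(-1,0)$ and decreases on $(0,1)$. Therefore $\psi(x_j)\le\psi(\xi_j)$ for $j<l$, and $\psi(x_j)\le\psi(\xi_{j-1})$ for $j>l$. It follows that
$$
\sum_{j=1}^n\psi(x_j)\le\log2+\sum_{j=1}^{n-1}\psi(\xi_j(y))
$$
for each $y$. Together with \eqref{av} this proves \eqref{up}.

We turn to \eqref{low}. The entropy of the chain \eqref{toep} is $\tr\varphi(T)$, where $\varphi(t)=\psi((t^2-1)/(t^2+1))$. We estimate this trace by the argument of Laptev and Safarov \cite{LS}.

Let $v$ be a unit eigenvector of $T$ with eigenvalue $t$, and $\hat v(\theta)=\sum v_je^{ij\theta}$. With respect to the probability measure $|\hat v|^2d\theta/2\pi$, the function $a$ has mean $t$. Its variance is the squared norm of the part of $a\hat v$ with frequencies outside $\{0,\dots,n-1\}$. Over an orthonormal eigenbasis, the functions $|\hat v|^2$ sum to $n$, and the variances sum to at most $\gamma^2\sum_{j\in\mathbb Z}|j|/\cosh^2wj$. Since $\varphi''$ is bounded on the range of $a$, Taylor's formula yields
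\begin{equation}\label{sz}
\Bigl|\tr\varphi(T)-\frac n\pi\int_0^\pi\varphi(a(\theta))\,d\theta\Bigr|\le C_0 .
\end{equation}

As $\theta$ runs from $0$ to $\pi$, the variable $x=(a^2-1)/(a^2+1)$ decreases from $b$ to $-b$. The differential equation of $\dn$ gives
$$
\Bigl(\frac{\pi}{K(\ell)}\frac{da}{d\theta}\Bigr)^2=(1-\ell'a^2)(a^2-\ell')=\frac{(1+\ell')^2(b^2-x^2)}{(1-x)^2}.
$$
Using $da=a\,dx/(1-x^2)$ and Landen's relation $K'(b)=(1+\ell')K'(\ell)$ \cite{WW}, we find
$$
\frac{d\theta}{\pi}=\frac{|dx|}{(1+\ell')K(\ell)\sqrt{(b^2-x^2)(1-x^2)}}=2w\,d\rho_b(x).
$$
So the second term in \eqref{sz} equals $2wn\kappa$, which is at least $\kappa L$. \epf

\section{The area law on arbitrary graphs}

For $r>1$ the points of the entanglement spectrum may coincide, and we replace the interlacing argument by an inequality for determinants.

\begin{lem}\label{l4}
For every system satisfying \eqref{gap}, every $y\in(-1,1)$ and every $\lambda>0$,
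\begin{equation}\label{pot}
\sum_j\min\{G(y,x_j),\lambda\}\le r\Bigl(\frac L2+\lambda\Bigr).
\end{equation}
\end{lem}

\pf It suffices to consider finitely many points $x_1,\dots,x_n$ with $n>r$. By continuity we may assume that $y$ differs from all of them. Number the points so that $g_j=G(y,x_j)$ is nonincreasing, and put $s=t(y)$. The singular values of $B_s^{-1}$ are $e^{g_j}$.

By Lemma \ref{l1}, the matrix $Y=H^{1/2}B_s^{-1}H^{-1/2}$ is isometric in the ordinary norm on a subspace of codimension at most $r$. So at most $r$ of its singular values exceed $1$. Passing to the $r$-th exterior power, we get
$$
e^{g_1+\dots+g_n}=|\det Y|\le\|{\wedge^r}Y\|\le\delta^{-r/2}\|{\wedge^r}B_s^{-1}\|
=e^{rL/2}\,e^{g_1+\dots+g_r}.
$$
Thus $\sum_{j>r}g_j\le rL/2$. The remaining $r$ terms of \eqref{pot} contribute at most $r\lambda$. \epf

Denote by $S_r(\delta)$ the supremum of $S$ over all systems satisfying \eqref{gap} and all regions with $\rank(1-P)hP\le r$.

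\begin{thm}\label{t3}
There is an absolute constant $C_1$ such that, for all $r\ge1$ and $0<\delta\le1$,
$$
\kappa L-C_1\ \le\ \frac{S_r(\delta)}r\ \le\ \kappa L+2\kappa\log(L+2)+C_1 .
$$
\end{thm}

\pf The lower bound is given by the direct sum of $r$ copies of the chain \eqref{toep}.

For the upper bound, let $\lambda\ge1$. The function $\log\coth(|u|/2)$ is less than $1$ for $|u|\ge1$, and at most $\log(3/|u|)$ for $|u|\le1$. So its excess over $\lambda$ is supported in $[-1,1]$ and has integral at most $6e^{-\lambda}$.

In the variable $u$ the measure $\nu$ has compact support and bounded density. The function $\psi$ is bounded below by a positive constant within distance $1$ of this support. Hence there is an absolute constant $C_2\ge2$ such that, for all $x$,
$$
\int\min\{G(y,x),\lambda\}\,d\nu(y)\ \ge\ G\nu(x)-C_2e^{-\lambda}\psi(x)\ \ge\ (1-C_2e^{-\lambda})\,\psi(x).
$$
Take $\lambda=\log(C_2(L+2))$ and integrate \eqref{pot} against $\nu$. Since $|\nu|=2\kappa$, the result is
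$$
S\le\kappa r\,(L+2\lambda)\Bigl(1+\frac1{L+1}\Bigr),
$$
which is the required bound. \epf

Thus on any graph the entropy of a region is at most $(\kappa+o(1))\log(1/\delta)$ times the number of bonds leaving it. No assumption on the shape of the region or on the degrees of the vertices is needed. The constant cannot be lowered on $\mathbb Z^d$ in any dimension, as one sees by placing the chains \eqref{toep} perpendicular to a flat cut.

\section{Limiting densities as the gap closes}

Consider a sequence of systems with $\delta\to0$ and arbitrary $r\ge1$. Suppose that the counting measures of the points $x_j$, divided by $rL$, converge vaguely on $(-1,1)$ to a locally finite measure $\rho$. We call $\rho$ a {\it limiting density}. The condition found in \eqref{eq} turns out to describe all such measures.

\begin{thm}\label{t4}
A locally finite positive measure $\rho$ on $(-1,1)$ is a limiting density if and only if $G\rho\le1/2$ everywhere. Every limiting density is realized by chains.
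\end{thm}

\pf Divide \eqref{pot} by $rL$ and pass to the limit. This gives $\int\min\{G(y,x),\lambda\}\,d\rho(x)\le1/2$. Letting $\lambda\to\infty$ proves necessity.

Conversely, let $G\rho\le1/2$. Then $\rho$ has no atoms. Choose compact intervals $I_N$ increasing to $(-1,1)$ with $\rho(I_N)\le N$. In $I_N$ choose $n=\lfloor N\rho(I_N)\rfloor+1$ points $x_1<\dots<x_n$ such that $\rho([x_j,x_{j+1}])=1/N$.

The kernel $G(x_j,y)$ decreases as $y$ moves away from $x_j$. So the diagonal entries of the matrix \eqref{C} satisfy
$$
\log C_{jj}=\sum_{l\ne j}G(x_j,x_l)\le N\,G\rho(x_j)\le\frac N2 .
$$
Hence $M\le\tr C\le ne^{N/2}$. By Theorem \ref{t1}, these points form the entanglement spectrum of a chain with $\delta=n^{-2}e^{-N}$. Since $n\le N^2+1$, we have $L/N\to1$, and the normalized counting measures converge to $\rho$. \epf

The measure $du/\pi^2$ has potential identically equal to $1/2$, and it gives the conformal coefficient $\int\psi\,du/\pi^2=1/6$. The optimal measure $\rho_b$ has no mass near $p=0$ and $p=1$. This leaves room for a higher density near $p=1/2$, where each level carries more entropy.

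\section{Remarks concerning pairing terms}

A quadratic Hamiltonian with pairing terms is described, in Majorana variables, by a purely imaginary Hermitian matrix $h$. Its entanglement entropy is one half of the sum \eqref{S} computed from this matrix \cite{PE}. So the upper bounds of Theorems \ref{t2} and \ref{t3} remain valid after division by two, with $r$ equal to the rank of the Majorana coupling.

The basic example is the transverse field Ising chain with arbitrary couplings and fields. By the Jordan--Wigner transformation and a change of phases, such systems correspond to chains with zero diagonal and an even number of sites on each side of the cut.

\begin{pr}
The maximal entropy across a cut of an inhomogeneous transverse field Ising chain whose Majorana matrix satisfies \eqref{gap} is $(\kappa/2+o(1))\log(1/\delta)$ as $\delta\to0$.
\end{pr}

\pf The upper bound is half of \eqref{up}. For the lower bound, apply the construction of Theorem \ref{t4} to $\rho_b$, taking an even number $n=N\rho_b([-b,b])+O(1)$ of points placed symmetrically about zero. Then $\sum\psi(x_j)/L\to\kappa$. It remains to check that the resulting chain has zero diagonal.

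Let $J$ reverse the order of the coordinates in $\mathbb C^n$. By symmetry, $JTJ=T^{-1}$ and $JCJ=C$. So in the model of Proposition \ref{p3} the unitary involution $\Gamma(v,v')=(Jv',Jv)$ commutes with $P$ and anticommutes with $h$. The vectors $e,e'$ of Proposition \ref{p1} are therefore eigenvectors of $\Gamma$, and their odd moments for the two diagonal blocks of $h$ vanish.

These vectors are also cyclic for the two blocks. Otherwise $h$ would have an eigenvector in the range of $P$ or of $1-P$, which is impossible because $T$ is invertible. Hence all diagonal Lanczos coefficients are zero. \epf

The coefficient $\kappa/2$ again exceeds the conformal value, which is now $1/12$.

For $r=1$ the term $\log(L+2)$ in Theorem \ref{t3} can be dropped, by Theorem \ref{t2}. We do not know whether it can be dropped for all $r$.

\end{document}
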